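\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title{Exact geometric measure of partition rank for absolutely maximally entangled and typical states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric measure of partition rank quantifies how well a multiparticle state is approximated by a superposition of $k$ biseparable states. It is hard to evaluate, because terms belonging to different bipartitions can cancel. Recently, absolutely maximally entangled (AME) states were shown to maximize it for three particles and $k=2$. We evaluate the measure exactly for every $k$ and every number $N\geq5$ of particles, for all states whose marginals are as mixed as those of a random state. The local dimension $d$ has to exceed a constant that does not depend on $N$. The best approximation is then a truncated Schmidt decomposition between one particle and the rest, and every other choice of bipartitions is strictly worse. In particular, every AME state of large enough dimension has maximal fidelity $k/d$ with states of partition rank $k$, so it maximizes the measure. For $k=2$ we prove this for all $N$ and all $d$.
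\end{abstract}
\maketitle

{\it Introduction.---}
Entangled states of many high-dimensional particles are a resource for quantum information processing, and one would like to certify how many levels take part in the entanglement~\cite{Horodecki,GuehneToth}. For two particles the Schmidt decomposition settles this. It also gives the best approximation with $k$ product terms: by the Eckart--Young theorem, one keeps the $k$ largest coefficients~\cite{EckartYoung}. For more particles one can examine each bipartition separately, which leads to the Schmidt-number vector~\cite{HuberdeVicente} and to the dimension of genuine multiparticle entanglement (GME-dimension)~\cite{CobucciTavakoli}. Cobucci and Tavakoli showed that a fidelity above $k/d$ with an AME state~\cite{Scott} of local dimension $d$ certifies a GME-dimension above $k$.

Denker, Septembre, Krebs, and G\"uhne~\cite{Denker} proposed a more demanding notion, based on the slice rank~\cite{Tao,SawinTao} and the partition rank~\cite{Naslund} of tensors. Here the $k$ terms of a superposition may be separable for different bipartitions. They introduced the corresponding geometric measure and numerical methods to bound it. For three particles and $k=2$, they proved that the maximizers are exactly the AME states, with fidelity $2/d$. They left the case of more particles open, apart from a bound for slice rank two.

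With four or more particles, bipartitions with several particles on both sides appear, and they behave differently. Maximally mixed one-particle marginals force the slice rank to be $d$~\cite{Blasiak}, but the supersinglet of four ququarts has partition rank three~\cite{LampertMoshkovitz}. Decompositions need not be orthogonalizable~\cite{Denker}. For $k\geq3$ the states of partition rank at most $k$ do not form a closed set, so the norms of the terms cannot be bounded~\cite{BailyDanelon}. If only some bipartitions are allowed, combining them can even shorten a decomposition by a power of the dimension~\cite{ZhuRenLiu}.

In this work we show that such cancellations give no advantage for highly entangled states of large dimension. We obtain a closed formula for the geometric measure of partition rank, which covers all AME states and almost all random states. The dimension threshold is independent of the particle number, but it is very large and we do not optimize it. We therefore also prove exact results and a general bound that hold in every dimension.

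{\it Setting and main idea.---}
Consider $N$ particles of dimension $d\geq2$. We call a bipartition a \emph{cut}. It is \emph{thin} if one side is a single particle, and \emph{wide} otherwise. A vector that is a product across the thin cut at particle $j$ is a \emph{slice on $j$}.

Following Ref.~\cite{Denker}, a partition rank vector (PRV) $\br$ assigns a multiplicity $r_P$ to every cut $P$, and $|\br|=\sum_Pr_P$. Let $\mathbb P_\br$ be the set of sums containing, for each $P$, at most $r_P$ product vectors across $P$. For a vector $\phi$, not necessarily normalized, put
\begin{equation}
\Omega_\br(\phi)=\sup_{\eta\in\mathbb P_\br,\ \|\eta\|\leq1}|\braket{\phi}{\eta}|,\qquad
\Omega_k=\max_{|\br|=k}\Omega_\br .
\end{equation}
The geometric measure of partition rank $k$ of a state $\psi$ is $G_k(\psi)=1-\Omega_k^2(\psi)$.

We write $\rho_S$ for the marginal on a set $S$ of particles, and $\Lambda_k(\rho)$ for the sum of the $k$ largest eigenvalues of $\rho$. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. Truncating a Schmidt decomposition shows that, for $k\leq d$,
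\begin{equation}
\Omega_k^2(\psi)\geq\max_j\Lambda_k(\rho_j)\geq k/d .
\label{eq:lower}
\end{equation}
Hence a state with $\Omega_k^2=k/d$ maximizes $G_k$.

The first inequality can be far from tight. Take four qutrits and the state proportional to
\begin{equation}
\ket{\Phi^+}_{AB}\ket{\Phi^+}_{CD}-\ket{\Phi^+}_{AC}\ket{\Phi^+}_{BD},
\label{eq:example}
\end{equation}
where $\ket{\Phi^+}\propto\sum_a\ket{aa}$. Its squared Schmidt coefficients are $(\frac13,\frac13,\frac13)$ for the thin cuts and for $AD|BC$. For the other two cuts they are $(\frac13,\frac1{12},\dots,\frac1{12})$. Two terms on a common cut thus reach a fidelity of at most $2/3$, and yet $\Omega_2=1$.

Our upper bounds rest on two steps, given in Appendix~\ref{app:steps}. Slices can be split off at a cost determined by a one-particle marginal. Measuring a particle shrinks the cuts, so that every wide cut eventually becomes thin. The combination costs $1/d$ per term, plus an error because the marginals fluctuate after the measurements.

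To obtain an exact result, this error has to be outweighed. We show that, once four particles are left, a wide term costs at most a fixed fraction of $1/d$. If the particles are measured in random order, enough wide terms survive to this stage to pay for all the errors.

{\it A closed formula for the geometric measure.---}
We call a state \emph{$K$-flat} if
\begin{equation}
\Big\|\rho_S-\frac{\one}{d^{|S|}}\Big\|\leq K d^{-N/2}
\quad\text{for } 1\leq|S|\leq N/2 .
\label{eq:flat}
\end{equation}
The AME states are the $0$-flat states. Our main result is an Eckart--Young theorem for the partition rank.

\textbf{Observation 1.} \textit{For every $K\geq0$ there is a number $d_0(K)$ with the following property. Let $N\geq5$, $d\geq d_0(K)$, and $1\leq k\leq d$. Then every $K$-flat state satisfies
\begin{equation}
\Omega_k^2(\psi)=\max_j\Lambda_k(\rho_j).
\label{eq:main}
\end{equation}
Moreover, $\Omega_\br(\psi)<\Omega_k(\psi)$ for every PRV with $|\br|=k$ that is not concentrated on a single thin cut.}

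The proof occupies Appendices~\ref{app:random}--\ref{app:main}. Equation~\eqref{eq:main} replaces an optimization over all PRVs and all terms by the diagonalization of $N$ matrices of size $d\times d$.

Taking $k=d-1$ shows that these states have partition rank $d$ and are not limits of states of smaller partition rank. Taking $k=d$ determines their optimal PRVs: there are exactly $N$, one for each thin cut. This differs from three particles, where the Greenberger--Horne--Zeilinger (GHZ) state is AME and admits every PRV with $|\br|=d$.

{\it Maximally entangled states.---}
We can now extend the three-particle result of Ref.~\cite{Denker} to arbitrary $N$ and $k$.

\textbf{Observation 2.} \textit{Let $\psi$ be an AME state of any number $N$ of particles, and let $1\leq k\leq d$. Then $\Omega_k^2(\psi)=k/d$, so that $\psi$ maximizes $G_k$, in each of the following cases:
(i) $d\geq d_0(0)$;
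(ii) $k\leq2$;
(iii) $N\leq4$;
(iv) $\psi$ is a graph state of prime dimension, or has minimal support.
Without any of these assumptions,
\begin{equation}
\Omega_k^2(\psi)\leq\frac{k+2\sqrt k}{d}.
\label{eq:alld}
\end{equation}}

Minimal support means that only $d^{\lfloor N/2\rfloor}$ amplitudes in a product basis are nonzero~\cite{Goyeneche}. The proof is in Appendix~\ref{app:rest}. Case (ii) answers the question left open in Ref.~\cite{Denker}: AME states maximize $G_2$ whenever they exist.

The converse fails for $N\geq4$, since the proof of (iv) also applies to GHZ states. By Eq.~\eqref{eq:lower}, a maximizer for $k<d$ must have maximally mixed one-particle marginals. The state in Eq.~\eqref{eq:example} shows that this is not sufficient in general. Among the states covered by Observation~1, it is both necessary and sufficient.

{\it Typical states and witnesses.---}
Flatness is a generic property, as standard random matrix bounds show (Appendix~\ref{app:rest}).

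\textbf{Observation 3.} \textit{There is an absolute constant $K$ such that a Haar-random state of $N\geq5$ particles is $K$-flat with probability at least $1-5Ne^{-d}$. For $d\geq d_0(K)$, Eq.~\eqref{eq:main} therefore holds for all $k\leq d$ with at least this probability.}

Every value of $\Omega_k^2$ yields a witness $\Omega_k^2\one-\proj\psi$, which is nonnegative on all mixtures of states of partition rank at most $k$~\cite{Denker}. Our results give the best constant in this witness. In cases (i)--(iv) it equals the threshold $k/d$ of Ref.~\cite{CobucciTavakoli}, so the same fidelity certifies the stronger property. For example, the state $p\proj\psi+(1-p)\one/d^N$ is not such a mixture if $p>(kd^{N-1}-1)/(d^N-1)$.

{\it Conclusion.---}
We determined the geometric measure of partition rank for AME states and for typical states of five or more particles of large dimension. For these states it never pays to superpose different bipartitions. For two terms, and for up to four particles, AME states are maximizers in every dimension.

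The remaining AME cases have $N\geq5$ and $3\leq k<d<d_0(0)$, and lie outside the families in (iv). For them we have only Eq.~\eqref{eq:alld}. It would be interesting to know whether the value is $k/d$ there as well, and to describe all maximizers for $N\geq4$.

\onecolumngrid
\appendix

\section{Removing slices and measuring particles}
\label{app:steps}

In this appendix the local dimensions may differ, and $\rho_S(\phi)$ denotes the marginal of $\proj\phi$. The first lemma is the orthogonalization argument of Ref.~\cite{Denker}, which builds on Ref.~\cite{SawinTao}. The second is a metric version of the contraction step by which Tao and Naslund bound the rank of diagonal tensors~\cite{Tao,Naslund}.

\begin{lemma}
\label{lem:slice}
Let $\br$ consist of $r$ copies of the thin cut at $j$, together with a PRV $\br'$. Then
$\Omega_\br^2(\phi)\leq\Lambda_r(\rho_j(\phi))+\Omega_{\br'}^2(\phi)$.
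\end{lemma}

\begin{proof}
Let $\eta\in\mathbb P_\br$, and let $\Pi$ project particle $j$ onto the span of the one-particle factors of the $r$ slices. The operator $\one-\Pi$ annihilates these slices and preserves products across every cut. Hence $(\one-\Pi)\eta\in\mathbb P_{\br'}$, and
\begin{equation}
|\braket\phi\eta|\leq\|\Pi\phi\|\,\|\Pi\eta\|+\Omega_{\br'}(\phi)\,\|(\one-\Pi)\eta\|
\leq\big(\|\Pi\phi\|^2+\Omega^2_{\br'}(\phi)\big)^{1/2}\|\eta\| .
\label{eq:split}
\end{equation}
Finally, $\|\Pi\phi\|^2\leq\Lambda_r(\rho_j(\phi))$.
\end{proof}

To measure particle $l$, we take a random vector $x$ with $\E\proj x=\one$ and pass to $\phi(x)=\bra{x}_l\ket\phi$. We use three distributions:
\begin{itemize}
\item a \emph{basis measurement}, where $x$ is $\sqrt d$ times a uniformly chosen basis vector;
\item a \emph{spherical} one, where $x$ is uniform on the sphere of radius $\sqrt d$;
\item a \emph{Gaussian} one, where $x$ has independent standard complex Gaussian entries.
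\end{itemize}

\begin{lemma}
\label{lem:measure}
Suppose that $\br$ does not contain the thin cut at $l$, and let $\br^{-}$ arise by deleting $l$ from every cut. Then
$\Omega_\br^2(\phi)\leq\E\,\Omega^2_{\br^-}(\phi(x))$.
\end{lemma}

\begin{proof}
For $\eta\in\mathbb P_\br$ we have $\eta(x)\in\mathbb P_{\br^-}$. Also $\braket\phi\eta=\E\braket{\phi(x)}{\eta(x)}$ and $\E\|\eta(x)\|^2=\|\eta\|^2$. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

The PRV $\br^-$ does not depend on $x$, so the two lemmas can be iterated. We will also use that a positive operator on $\mathbb C^D$ obeys
\begin{equation}
\Lambda_r(\rho)\leq r/D+\sqrt r\,\|\rho-\one/D\|_2\qquad(r\leq D).
\label{eq:kyfan}
\end{equation}

\section{Marginals after random measurements}
\label{app:random}

Let $\psi$ be $K$-flat and put $L=1+K^2$. For $1\leq|S|\leq N/2$, Eq.~\eqref{eq:flat} gives $\tr\rho_S^2\leq d^{-|S|}+K^2d^{|S|-N}$. Complementary sets have equal purities, so
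\begin{equation}
\tr\rho_S^2\leq d^{-|S|}+L\,d^{|S|-N}\qquad\text{for all }S\subseteq\{1,\dots,N\}.
\label{eq:purity}
\end{equation}
For a set $R$ of particles, let $\psi_R$ be the unnormalized vector left by independent spherical measurements of all particles outside $R$. The usual swap-operator calculation~\cite{Lubkin,Hayden} gives a bound that is independent of $N$.

\begin{lemma}
\label{lem:second}
If $S\subseteq R$ and $|R|=n$, then
$\E\|\rho_S(\psi_R)-\one/d^{|S|}\|_2^2\leq L\,d^{|S|-n}$.
\end{lemma}

\begin{proof}
For spherical $x$ we have $\E(\proj x)^{\otimes2}=\frac d{d+1}(\one+F)$, where $F$ is the swap. Let $T$ run over the subsets of the $N-n$ measured particles. By Eq.~\eqref{eq:purity},
\begin{equation}
\E\tr\rho_S(\psi_R)^2=\Big(\frac d{d+1}\Big)^{N-n}\sum_T\tr\rho_{S\cup T}^2
\leq\Big(\frac d{d+1}\Big)^{N-n}\sum_T\Big(d^{-|S|}d^{-|T|}+Ld^{|S|-n}d^{|T|-(N-n)}\Big).
\end{equation}
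Both $\sum_Td^{-|T|}$ and $\sum_Td^{|T|-(N-n)}$ equal $(1+1/d)^{N-n}$. The right side is therefore $d^{-|S|}+Ld^{|S|-n}$. Since $\E\|\psi_R\|^2=1$, the claim follows by expanding the square.
\end{proof}

Purities are too coarse when only three or four particles remain. For a vector $\xi$ of at least three particles we therefore define
\begin{gather}
u(\xi)=d\max_j\|\rho_j(\xi)\|,\qquad v(\xi)=d\max_{i\neq j}\|\rho_{ij}(\xi)\|,\\
\mu(\xi)=d\max_{i\neq j}\ \sup_{\|X\|_2=\|Y\|_2=1}\big|\tr\big[(X\otimes Y)(\rho_{ij}(\xi)-\one/d^2)\big]\big| .
\end{gather}
The supremum is the operator norm of the realigned matrix, whose rows carry the two indices of $i$ and whose columns carry those of $j$.

We use the following bound for Gaussian matrix series~\cite[Theorem 4.1.1]{Tropp}. Let $M_a$ be $D_1\times D_2$ matrices, let $g_a$ be independent real standard Gaussians, and put $\sigma^2=\max\{\|\sum_aM_aM_a^\dagger\|,\|\sum_aM_a^\dagger M_a\|\}$. Then $\Pr[\|\sum_ag_aM_a\|\geq t]\leq(D_1+D_2)e^{-t^2/2\sigma^2}$. Separating real and imaginary parts gives the same bound for complex Gaussians $x_a$. For $D_1,D_2\leq d^3$, integration yields
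\begin{equation}
\E\Big\|\sum_ax_aM_a\Big\|^2\leq C\sigma^2\log d .
\label{eq:nck}
\end{equation}
Here and below, $C$ denotes absolute constants. Note that $\sigma$ is the larger of the norms of the two matrices obtained by adding $a$ to the row index or to the column index. We apply Eq.~\eqref{eq:nck} twice after decoupling, as is standard for matrix-valued chaos~\cite{HaagerupPisier}.

\begin{lemma}
\label{lem:chaos}
Let $\xi$ be a vector of four or five particles. For a Gaussian or spherical measurement of any particle $l$,
\begin{equation}
\E\,\mu(\xi(x))\leq\mu(\xi)+C\log d\,\sqrt{v(\xi)\,[u(\xi)+v(\xi)]}.
\label{eq:mustep}
\end{equation}
For five particles we also have $\E\,v(\xi(x))\leq C\,v(\xi)\log d$.
\end{lemma}

\begin{proof}
A Gaussian vector is a spherical one multiplied by an independent $t\geq0$ with $\E t^2=1$. Both $\mu$ and $v$ are convex functions of $\proj{\xi(x)}$. By Jensen's inequality it suffices to treat Gaussian $x$.

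For five particles, view $\xi(x)$ as a matrix $\sum_a\bar x_aM_a$ across a cut $ij|pq$. Then $\sum_aM_aM_a^\dagger=\rho_{ij}(\xi)$ and $\sum_aM_a^\dagger M_a=\rho_{pq}(\xi)^T$. Equation~\eqref{eq:nck}, summed over the pairs, gives the bound on $v$.

For Eq.~\eqref{eq:mustep}, fix distinct $i,j\neq l$. The realigned matrix of $\rho_{ij}(\xi(x))$ is $Z(x,x)$, where
\begin{equation}
Z(x,y)_{\alpha\alpha',\beta\beta'}=\sum_{a,b}\bar x_ay_b\,T_{\alpha\alpha'\beta\beta'ab},\qquad
T_{\alpha\alpha'\beta\beta'ab}=\sum_w\xi_{\alpha\beta aw}\,\bar\xi_{\alpha'\beta'bw}.
\end{equation}
The indices $\alpha,\beta,a$ refer to $i,j,l$, and $w$ refers to the other particles. The mean of $Z(x,x)$ is the realigned matrix of $\rho_{ij}(\xi)$.

Let $y$ be an independent copy of $x$. Then $z_\pm=(x\pm y)/\sqrt2$ are independent standard Gaussians, and $Z(x,x)-Z(y,y)=Z(z_+,z_-)+Z(z_-,z_+)$. Jensen's inequality gives
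\begin{equation}
\E\|Z(x,x)-\E Z(x,x)\|\leq2\,\E\|Z(x,y)\| .
\end{equation}
Apply Eq.~\eqref{eq:nck} first to $x$ and then to $y$. This bounds $\E\|Z(x,y)\|$ by $C\log d$ times the largest norm of four matrices formed from $T$. In all four, $\alpha\alpha'$ are row indices and $\beta\beta'$ are column indices, and each of $a,b$ is placed on either side.

To bound these norms, test with unit vectors $X$ on the rows and $Y$ on the columns. Contracting a unit tensor with $\xi$ over a set $S$ of particles gives a tensor of norm at most $\|\rho_S(\xi)\|^{1/2}$.
\begin{itemize}
\item If $a,b$ are both row indices, contract $X$ with $\xi$ over $\alpha,a$, and $Y$ with $\bar\xi$ over $\beta'$. The Cauchy--Schwarz inequality gives $(\|\rho_{il}\|\|\rho_j\|)^{1/2}$. The case of two column indices is symmetric.
\item If $a$ is a row index and $b$ a column index, contract $X$ with $\xi$ over $\alpha,a$, and $Y$ with $\bar\xi$ over $\beta',b$. This gives $(\|\rho_{il}\|\|\rho_{jl}\|)^{1/2}$.
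\item If $b$ is a row index and $a$ a column index, contract $X$ with $\bar\xi$ over $\alpha',b$, and $Y$ with $\xi$ over $\beta,a$. This gives the same bound.
\end{itemize}
All four norms are thus at most $\sqrt{v(u+v)}/d$. Summing over the at most six pairs $i,j$ proves Eq.~\eqref{eq:mustep}.
\end{proof}

For a vector $\phi$ of four particles, we combine these quantities into
\begin{equation}
\delta(\phi)=\max\Big\{u(\phi)-1,\ v(\phi),\ \max_l\E\,\mu(\phi(x_l))\Big\},
\label{eq:delta}
\end{equation}
where $x_l$ is a Gaussian measurement of particle $l$.

\begin{lemma}
\label{lem:delta}
If $N\geq5$ and $|R|=4$, then $\E\,\delta(\psi_R)=O(d^{-1/4}\log^{3/2}d)$. The implied constant depends only on $K$.
\end{lemma}

\begin{proof}
Choose a set $R'\supset R$ of five particles. Then $\phi=\psi_R$ arises from $\chi=\psi_{R'}$ by one spherical measurement. Lemma~\ref{lem:second} gives
\begin{equation}
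\E\,u(\chi)=O(1),\qquad \E\,v(\chi),\ \E\,\mu(\chi),\ \E|u(\phi)-1|=O(d^{-1/2}).
\end{equation}
Apply Lemma~\ref{lem:chaos} to $\chi$ and use $\E\sqrt{fg}\leq\sqrt{\E f\,\E g}$. This gives $\E\,v(\phi)=O(d^{-1/2}\log d)$ and $\E\,\mu(\phi)=O(d^{-1/4}\log d)$. Applying Eq.~\eqref{eq:mustep} to $\phi$ then bounds the mean of the last entry of Eq.~\eqref{eq:delta} by $O(d^{-1/4}\log^{3/2}d)$.
\end{proof}

\section{Wide cuts of four particles}
\label{app:four}

This appendix contains the central estimate: for small $\delta$, a wide term costs less than a slice.

\begin{lemma}
\label{lem:four}
Let $\phi$ be any vector of four particles of dimension $d$, and let $\delta=\delta(\phi)$. If $\br$ consists of $m\leq d$ wide cuts, then
\begin{equation}
\Omega_\br^2(\phi)\leq\frac md\big(1-10^{-5}+5000\,\delta\big).
\end{equation}
\end{lemma}

\begin{proof}
For $j=1,2,3$, let $r_j$ be the multiplicity of the cut that pairs $j$ with $4$. Label the particles so that $r_1\geq r_2\geq r_3$, and put $\kappa_j=r_j/d$ and $\kappa=m/d\leq1$.

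Fix a unit vector $\eta\in\mathbb P_\br$, and measure particle $4$ with a Gaussian $x$. Every term of $\eta(x)$ is a slice. Let $\Pi_j=\Pi_j(x)$ be a projector of rank exactly $r_j$ on particle $j$, whose range contains the one-particle factors of the slices on $j$. The Gram--Schmidt procedure provides a measurable choice. Then
\begin{equation}
\eta(x)=P\eta(x),\qquad P=\one-(\one-\Pi_1)(\one-\Pi_2)(\one-\Pi_3).
\end{equation}
Write $\av A=\E\bra{\phi(x)}A(x)\ket{\phi(x)}$. The definition of $\mu$ gives, for $i\neq j$,
\begin{equation}
|\av{\Pi_i\Pi_j}-\kappa_i\kappa_j|\leq\delta\sqrt{\kappa_i\kappa_j},\qquad
\E\|\rho_j(\phi(x))-\one/d\|_2\leq\delta/\sqrt d .
\label{eq:mixing}
\end{equation}
The second bound follows by taking $Y=\one/\sqrt d$. We derive three estimates, each useful in a different regime.

\emph{1. Two cuts with many terms.}
The Cauchy--Schwarz inequality gives $|\braket\phi\eta|^2\leq\av P$. Since the projectors commute, $P\leq\Pi_1+\Pi_2+\Pi_3-\Pi_1\Pi_2$. Equations~\eqref{eq:kyfan} and \eqref{eq:mixing} yield
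\begin{equation}
\Omega_\br^2(\phi)\leq\kappa-\kappa_1\kappa_2+4\delta .
\label{eq:est1}
\end{equation}

\emph{2. One dominant cut.}
We compress particle $4$ to a qubit. For independent Gaussians $x,y$, let $V=(\ket1\bra x+\ket2\bra y)/\sqrt2$. Then $\E V^\dagger V=\one$, so $|\braket\phi\eta|\leq\E|\braket{V\phi}{V\eta}|$ and $\E\|V\eta\|^2=1$.

In $V\eta$, each product across $24|13$ is a sum of two slices on $2$. Likewise, each product across $34|12$ is a sum of two slices on $3$. By Lemma~\ref{lem:slice} and the Cauchy--Schwarz inequality,
\begin{equation}
\Omega_\br^2(\phi)\leq\E\big[\Lambda_{2r_2}(\rho_2(V\phi))+\Lambda_{2r_3}(\rho_3(V\phi))+\Lambda_{r_1}(\rho_{14}(V\phi))\big].
\end{equation}
For $j=2,3$, the marginal $\rho_j(V\phi)$ is the average of $\rho_j(\phi(x))$ and $\rho_j(\phi(y))$, and $2r_j\leq d$. So the first two terms have mean at most $2\kappa_j+\delta$. For the third term,
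\begin{equation}
\rho_{14}(V\phi)=\frac12\begin{pmatrix}\rho_1(\phi(x))&\tau\\ \tau^\dagger&\rho_1(\phi(y))\end{pmatrix},\qquad
\tau=\frac12\sum_{\zeta^4=1}\bar\zeta\,\Big[\rho_1(\phi(z_\zeta))-\frac\one d\Big].
\end{equation}
The formula for $\tau$ is the polarization identity, with $z_\zeta=(x+\zeta y)/\sqrt2$. Each $z_\zeta$ is a standard Gaussian, so $\E\|\tau\|_2\leq2\delta/\sqrt d$. Hence $\E\|\rho_{14}(V\phi)-\one/(2d)\|_2\leq3\delta/\sqrt d$. Equation~\eqref{eq:kyfan} with $D=2d$ now gives
\begin{equation}
\Omega_\br^2(\phi)\leq\tfrac12\kappa_1+2\kappa_2+2\kappa_3+5\delta .
\label{eq:est2}
\end{equation}

\emph{3. Few terms.}
Write $P=\Pi_1+\Pi_2+\Pi_3-W$. On a joint eigenspace where $s\geq1$ of the projectors equal one, $W$ has the eigenvalue $s-1$. It vanishes for $s=0$. Thus $W^2\leq\frac43\sum_{i<j}\Pi_i\Pi_j$, and Eq.~\eqref{eq:mixing} gives
\begin{equation}
\big|\E\bra{\phi(x)}W\ket{\eta(x)}\big|^2\leq\av{W^2}\leq\kappa^2+\tfrac43\delta\kappa .
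\label{eq:W}
\end{equation}

Next, $\E\bra{\phi(x)}\Pi_j\ket{\eta(x)}=\bra\phi(B_{j4}+D_{j4})\ket\eta$, where
\begin{equation}
B_{j4}=\E\,\Pi_j(x),\qquad D_{j4}=\E\big[\Pi_j(x)\otimes(\proj x-\one)\big].
\end{equation}
The operator $B_{j4}$ acts on particle $j$ alone, and $D_{j4}$ acts on $j$ and $4$. The entries of $\proj x-\one$ are orthonormal random variables. Bessel's inequality, applied to each entry of $\Pi_j$, gives $\|D_{j4}\|_2^2\leq\E\|\Pi_j\|_2^2=r_j$. Consequently
\begin{equation}
\|D_{j4}\phi\|^2\leq r_j\|\rho_{j4}(\phi)\|\leq\delta\kappa_j,\qquad
\sum_j\|D_{j4}\phi\|\leq\sqrt{3\delta\kappa}.
\label{eq:D}
\end{equation}

This argument did not use the ordering of the $r_j$, so any particle $l$ can take the place of $4$. For each $l$ we obtain operators $0\leq B_{jl}\leq\one$ on the particles $j\neq l$, with $\sum_j\tr B_{jl}=m$. By Eqs.~\eqref{eq:W} and \eqref{eq:D},
\begin{equation}
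\Big|\braket\phi\eta-\sum_{j\neq l}\bra\phi B_{jl}\ket\eta\Big|\leq\kappa+3\sqrt{\delta\kappa}.
\label{eq:eachl}
\end{equation}

Now average over $l$, and put $B_j=\frac14\sum_{l\neq j}B_{jl}$. We still have $\sum_j\tr B_j=m$. But particle $j$ is the measured one in one of the four cases, so $0\leq B_j\leq\frac34\one$. Convexity gives $\mu(\phi)\leq\delta$, because $\rho_{ij}(\phi)=\E\rho_{ij}(\phi(x_l))$ for $l\neq i,j$. Using also $\|B_j\|_2^2\leq\tr B_j$, we find
\begin{equation}
\Big\|\sum_jB_j\phi\Big\|^2=\sum_j\tr[B_j^2\rho_j(\phi)]+\sum_{i\neq j}\tr[(B_i\otimes B_j)\rho_{ij}(\phi)]
\leq\tfrac34(1+\delta)\kappa+\kappa^2+3\delta\kappa .
\end{equation}
Together with the average of Eq.~\eqref{eq:eachl}, this proves
\begin{equation}
\Omega_\br(\phi)\leq\sqrt\kappa\,\big(\sqrt{3/4}+2\sqrt\kappa+5\sqrt\delta\big).
\label{eq:est3}
\end{equation}

\emph{Combining the estimates.}
If $\kappa\leq10^{-3}$, Eq.~\eqref{eq:est3} gives $\Omega_\br^2\leq\kappa(0.93+5\sqrt\delta)^2\leq\kappa(0.96+275\delta)$.

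Now let $\kappa>10^{-3}$, so that $5\delta\leq5000\delta\kappa$, and recall that $\kappa_1\geq\kappa/3$. If $\kappa_2\leq\kappa_1/8$, then $\frac12\kappa_1+2\kappa_2+2\kappa_3\leq\kappa-\kappa_1/4\leq\frac{11}{12}\kappa$, and Eq.~\eqref{eq:est2} proves the claim. Otherwise $\kappa_1\kappa_2>\kappa^2/72>10^{-5}\kappa$, and Eq.~\eqref{eq:est1} proves it.
\end{proof}

\section{Proof of Observation 1}
\label{app:main}

We first transfer the gain of Lemma~\ref{lem:four} to any number of particles. Put $\gamma=10^{-5}/4$.

\begin{lemma}
\label{lem:wide}
Let $\psi$ be a $K$-flat state of $N\geq5$ particles, and let $d$ exceed a constant that depends only on $K$. If $\br$ consists of $m\leq d$ wide cuts, then
\begin{equation}
\Omega_\br^2(\psi)\leq\frac md\Big(1-\frac{12\gamma}{N^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix an order in which the particles are measured spherically, and let $R_n$ be the set of the last $n$ particles. Let $m_n$ count the cuts of $\br$, with multiplicity, that have at least two particles of $R_n$ on each side. Their restrictions to $R_n$ form a PRV $\br_n$. In particular $m_N=m$.

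In passing from $R_{n+1}$ to $R_n$, exactly $m_{n+1}-m_n$ cuts become thin. We apply Lemma~\ref{lem:measure} and then remove these cuts by Lemma~\ref{lem:slice}. Lemma~\ref{lem:second} gives $\E\|\rho_j(\psi_{R_n})\|\leq1/d+\sqrt L\,d^{(1-n)/2}$. Hence, for $4\leq n<N$,
\begin{equation}
\E\,\Omega^2_{\br_{n+1}}(\psi_{R_{n+1}})\leq\E\,\Omega^2_{\br_n}(\psi_{R_n})+\frac{m_{n+1}-m_n}{d}\big(1+\sqrt L\,d^{(3-n)/2}\big).
\end{equation}
For large $d$, Lemmas~\ref{lem:delta} and \ref{lem:four} give $\E\,\Omega^2_{\br_4}(\psi_{R_4})\leq(1-2\gamma)m_4/d$. Summing, we obtain
\begin{equation}
d\,\Omega_\br^2(\psi)\leq m-2\gamma m_4+\sqrt L\sum_{n=4}^{N-1}m_{n+1}\,d^{(3-n)/2}.
\label{eq:order}
\end{equation}

We average this inequality over all orders, and denote the averages by $\bar m_n$. Given $R_{n+1}$, the set $R_4$ is a uniformly random subset of size four. A wide cut of $R_{n+1}$ with sides of sizes $s$ and $n+1-s$ remains wide on $R_4$ with probability
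\begin{equation}
\binom s2\binom{n+1-s}2\Big/\binom{n+1}4\geq\binom{n-1}2\Big/\binom{n+1}4=\frac{12}{n(n+1)} .
\end{equation}
Thus $\bar m_{n+1}\leq\frac{n(n+1)}{12}\bar m_4$. The average of the last term in Eq.~\eqref{eq:order} is therefore at most
\begin{equation}
\bar m_4\sqrt L\sum_{n=4}^\infty\frac{n(n+1)}{12}\,d^{(3-n)/2}.
\end{equation}
The series does not depend on $N$ and tends to zero as $d$ grows. For large $d$ this term is at most $\gamma\bar m_4$, which leaves $d\,\Omega_\br^2\leq m-\gamma\bar m_4$. Finally, the case $n=N-1$ above gives $\bar m_4\geq12m/N^2$.
\end{proof}

\begin{proof}[Proof of Observation 1]
Put $\epsilon=Kd^{-N/2}$. Choose $d_0(K)$ so that, for all $d\geq d_0(K)$ and $N\geq5$, Lemma~\ref{lem:wide} applies and
\begin{equation}
\theta:=\max\Big\{\frac1d+2\epsilon-\frac1{d^2},\ \frac1d-\frac{12\gamma}{N^2d}\Big\}<\frac1d-\epsilon .
\label{eq:theta}
\end{equation}
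This is possible uniformly in $N$. Indeed, $d^2\epsilon\leq Kd^{-1/2}$, and $N^2d\epsilon\leq25Kd^{-3/2}$ for $d\geq4$.

Let $|\br|=k\leq d$. Suppose that $\br$ contains $r_j$ copies of the thin cut at $j$, where $r_1$ is the largest of these numbers. The remaining $m$ cuts are wide and form a PRV $\br'$.

For a unit vector $\eta\in\mathbb P_\br$, choose projectors $\Pi_j$ of rank $r_j$ whose ranges contain the one-particle factors of its slices on $j$. Then $Q=\prod_j(\one-\Pi_j)$ maps $\eta$ into $\mathbb P_{\br'}$. As in Eq.~\eqref{eq:split},
\begin{equation}
|\braket\psi\eta|^2\leq\bra\psi(\one-Q)\ket\psi+\Omega^2_{\br'}(\psi),\qquad
\one-Q\leq\Pi_1+\sum_{j\geq2}(\one-\Pi_1)\Pi_j .
\end{equation}
If $j\geq2$ and $r_j\geq1$, then $r_1\geq1$, and flatness of the one- and two-particle marginals gives
\begin{equation}
\bra\psi(\one-\Pi_1)\Pi_j\ket\psi\leq r_j\Big(\frac1d+\epsilon\Big)-r_1r_j\Big(\frac1{d^2}-\epsilon\Big)\leq r_j\theta .
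\end{equation}
Lemma~\ref{lem:wide} gives $\Omega^2_{\br'}(\psi)\leq m\theta$. Altogether,
\begin{equation}
\Omega_\br^2(\psi)\leq\Lambda_{r_1}(\rho_1)+(k-r_1)\theta .
\end{equation}

Every eigenvalue of $\rho_1$ is at least $1/d-\epsilon$, which exceeds $\theta$ by Eq.~\eqref{eq:theta}. Hence $\Omega_\br^2(\psi)\leq\Lambda_k(\rho_1)$, and the inequality is strict if $r_1<k$. Together with Eq.~\eqref{eq:lower}, this proves both statements.
\end{proof}

\section{Proofs of Observations 2 and 3}
\label{app:rest}

\begin{proof}[Proof of Observation 2]
By Eq.~\eqref{eq:lower}, only upper bounds are needed. Case (i) follows from Observation~1 for $N\geq5$, and from (iii) otherwise.

\emph{Case (ii).} The claim for $k=1$ is immediate. For $k=2$, let $S_1,S_2$ be sides of the two cuts with $|S_i|\leq N/2$.

Suppose first that the sets are disjoint, or that $S_1\subseteq S_2$ after relabeling. Regard $S_1$ as a single particle, which the second cut does not split. Lemma~\ref{lem:slice} gives $\Omega_\br^2\leq d^{-|S_1|}+d^{-|S_2|}\leq2/d$.

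Otherwise $A=S_1\cap S_2$ and both sets $S_i\setminus A$ are nonempty. Regard $A$ as a single particle and apply Lemma~\ref{lem:measure} with a basis measurement. Since $\rho_{S_i}$ is maximally mixed, every outcome is a unit vector with maximally mixed marginal on $S_i\setminus A$. The two sets $S_i\setminus A$ are disjoint, so the previous argument bounds each outcome by $2/d$.

\emph{Cases (iii) and (iv).} A state is $t$-uniform if all its $t$-particle marginals are maximally mixed. Call a state \emph{good} if $\Omega_m^2\leq m/d$ for all $m$. For a $1$-uniform state, Lemma~\ref{lem:slice} removes each slice at cost $1/d$. If $N\leq3$, no terms remain. With Lemma~\ref{lem:measure} we obtain the following rule: a $1$-uniform state is good if $N\leq3$, or if all outcomes of some basis measurement of one particle are good.

Every outcome of a basis measurement on a $t$-uniform state is $(t-1)$-uniform. This proves (iii).

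Next consider the state with amplitudes $d^{-N/2}\exp(\frac{2\pi i}{d}\sum_{j<l}\Gamma_{jl}a_ja_l)$, where the nonzero weights $\Gamma_{jl}$ are coprime to $d$ and form a connected graph. It is $1$-uniform. Measuring a vertex in the computational basis deletes it from the graph, up to local unitaries~\cite{Hein}. A leaf of a spanning tree can be deleted without disconnecting the graph, so these states are good by induction. They include the AME graph states of prime dimension. Up to local unitaries they also include the GHZ states, which correspond to star graphs.

Finally, let $\psi$ have minimal support and put $t=\lfloor N/2\rfloor$. Every string on $t$ particles occurs exactly once in the support. Hence $t-1$ measurements in the given product basis lead, through $1$-uniform states, to a $1$-uniform state with $d$ nonzero amplitudes. Such a state is a GHZ state up to local unitaries, so $\psi$ is good.

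\emph{The general bound.} We may assume $N\geq4$. Measure the particles spherically in a fixed order. Before each measurement, remove the slices on the particle to be measured. When three particles are left, remove all remaining terms.

By Eq.~\eqref{eq:kyfan} and Lemma~\ref{lem:second} with $L=1$, removing $r$ slices on one of $n$ remaining particles costs at most $r/d+\sqrt r\,d^{(1-n)/2}$ on average. There is one removal for each $n\geq4$, and there are three for $n=3$. The numbers $r$ add up to $k$, so the Cauchy--Schwarz inequality gives
\begin{equation}
\Omega_k^2\leq\frac kd+\sqrt k\,\Big(3d^{-2}+\sum_{n\geq4}d^{1-n}\Big)^{1/2}\leq\frac{k+2\sqrt k}{d}.
\end{equation}
\end{proof}

\begin{proof}[Proof of Observation 3]
We may assume $Ne^{-d}\leq1/5$. Write $\psi=g/\|g\|$ with $g$ a standard complex Gaussian vector. For $1\leq|S|\leq N/2$, view $g$ as a $p\times q$ matrix $G$, where $p=d^{|S|}\leq q=d^{N-|S|}$. Put $H=GG^\dagger/q$.

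We use the covariance estimate in Ref.~\cite[Theorem 4.6.1]{Vershynin}. For a real $n\times q$ standard Gaussian matrix $A$, it gives $\|AA^T/q-\one\|\leq C\max\{s,s^2\}$ with probability at least $1-2e^{-t^2}$, where $s=(\sqrt n+t)/\sqrt q$. Apply it to the stacked and rescaled real and imaginary parts of $G$, with $n=2p$ and $t=\sqrt p$. This yields $\|H-\one\|\leq C\sqrt{p/q}$, except with probability $2e^{-p}$.

The Chernoff bound gives $\|g\|^2\geq d^N/2$, except with probability $e^{-d^N/8}\leq e^{-d}$. On this event $\tr H\geq p/2$. Since $\rho_S=H/\tr H$, we obtain
\begin{equation}
\Big\|\rho_S-\frac\one p\Big\|\leq\frac{2\|H-\one\|}{\tr H}\leq\frac{4C}{\sqrt{pq}}=4C\,d^{-N/2}.
\end{equation}
By a union bound and $d^s\geq sd$, the total failure probability is at most $e^{-d}+2\sum_{s\geq1}(Ne^{-d})^s\leq5Ne^{-d}$.
\end{proof}

\twocolumngrid

\end{document}
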